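# On finite groups acting on homology 6-spheres and finite subgroups of SO(7)

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We prove that a finite group acts faithfully, smoothly and orientation-preservingly on some integral homology 6-sphere if and only if it is isomorphic to a subgroup of SO(7). The same class of groups is obtained for compact acyclic 7-manifolds, although such actions need not have a fixed point.*

## 1. Introduction

A basic question on transformation groups asks whether a finite group acting on a homology $n$-sphere must also act linearly on $S^n$. Throughout this paper, homology spheres are closed smooth manifolds with the integral homology of a sphere. Actions are faithful, smooth and orientation-preserving unless stated otherwise.

In dimension three the answer is negative, because of certain Milnor groups $Q(8a,b,c)$ (see [MeZ, section 4]). In dimension four, Mecchia and Zimmermann [MeZ] gave a positive answer up to an ambiguity of index two. Chen, Kwasik and Schultz removed this ambiguity and asked what happens in higher dimensions ([CKS, Problem 3], see also the Question in [Z]).

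To our knowledge, the literature settles no dimension above four. The answer is positive for $p$-groups [DH], the simple groups in dimension five are studied in [GZ], and a Jordan-type theorem holds in each dimension [Mu]. In dimension six, Tamura [T] treats the actions whose global fixed point set has odd Euler characteristic. Our main result answers the question in dimension six.

**Theorem.** *A finite group acts on a homology 6-sphere if and only if it is isomorphic to a subgroup of* SO(7).

For continuous actions on $S^6$ the corresponding statement is false [Z]. Restricting an action to the boundary gives the following consequence (see [GMZ] for acyclic manifolds of dimension at most five).

**Corollary 1.** *A finite group acts on a compact acyclic 7-manifold, for instance the 7-disk, if and only if it is isomorphic to a subgroup of* SO(7).

The proof also identifies the simple groups.

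**Corollary 2.** *The nonabelian finite simple groups which act on a homology 6-sphere are*
$$\mathbb A_5,\ \mathbb A_6,\ \mathbb A_7,\ \mathbb A_8,\ \mathrm{PSL}_2(7),\ \mathrm{PSL}_2(8),\ \mathrm{PSL}_2(13),\ \mathrm{PSU}_3(3),\ \mathrm{PSU}_4(2),\ \mathrm{Sp}_6(2).$$

Dimension six differs from dimension four in three ways. First, an action need not resemble any linear one: six is the least dimension of a sphere with a one-fixed-point action (see [Mo]). Second, a fixed 2-sphere has a normal bundle of rank four, which a priori need not come from a representation. Third, an element of prime order $p$ may fix a 4-manifold which is a homology sphere only mod $p$, so one cannot argue by induction on the dimension. We therefore attach representations to the minimal normal subgroups separately, and show that their degrees add up to at most seven. The classification of the finite simple groups is used in Lemma 5 only.

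## 2. Preliminaries

Let a finite group $G$ act on a homology 6-sphere $X$, with an invariant Riemannian metric. A subgroup of O(7) not containing $-I$ embeds in SO(7), by $A\mapsto(\det A)A$. In particular O(6) embeds in SO(7). A representation is faithful if it is nontrivial on each minimal normal subgroup.

We use the following standard facts (see [Bre]). By the Lefschetz formula, $\chi(X^C)=2$ for every cyclic subgroup $C$. Hence:

**(2.1)** *If $p$ is odd and a $p$-subgroup $P$ commutes with a cyclic subgroup $C$, then $PC$ has a fixed point.*

For a $p$-subgroup $P$, the set $X^P$ is a mod $p$ homology sphere, and so a rational homology sphere. Put $d(P)=\dim X^P+1$, with $d(P)=0$ if $X^P$ is empty. If $d(P)\le 3$ then $X^P$ is a sphere, on which every finite group action is conjugate to a linear one. The theorem of Dotzel and Hamrick [DH] states:

**(2.2)** *$P$ has a faithful real representation of degree seven in which each subgroup $H$ fixes a subspace of dimension $d(H)$.*

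Let $A$ be an elementary abelian $p$-subgroup. For $B$ of index $p$ in $A$, put $m(B)=d(B)-d(A)$; this is even if $p$ is odd. Let $\mathcal B(A)$ be the set of those $B$ with $m(B)>0$. It is invariant under the normalizer of $A$, and Borel's formula reads $\sum m(B)=7-d(A)$.

For $p=2$, the representation (2.2) of $A$ is a sum of seven characters, the *weights* of $A$. They are determined by $d$, so they are compatible with restriction and are permuted by the normalizer. At a fixed point, the tangent representation is the sum of the weights with one trivial weight omitted. An involution $t$ is nontrivial on $w(t)\in\{2,4,6\}$ weights.

An element of prime order is a *rotation* if its fixed point set has dimension four. It is *isolated* if it has just two fixed points. A nontrivial cyclic group is *isolated* if all its elements of prime order are; it then acts freely outside two points. A *rotation four-group* is a subgroup $U\cong(\mathbb Z_2)^2$ whose involutions are rotations. In an elementary abelian 2-group containing $U$, exactly three weights are nontrivial on $U$, and they have distinct restrictions to $U$. We call them the *triple* of $U$. The following is then clear.

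**(2.3)** *If an involution commutes with $U$, and with a group permuting the involutions of $U$ transitively, then it takes the same value on all three weights of the triple.*

For groups of prime order, the first lemma is essentially [GZ, Lemma 2].

**Lemma 1.** *Let $g\in G$ act on a cyclic subgroup $Z$ by $z\mapsto z^u$.*

*a) If $Z$ is isolated, then $u^3\equiv1$ or $u^3\equiv-1 \pmod{|Z|}$, according as $g$ fixes or exchanges the two points of $X^Z$.*

*b) If $Z$ has prime order and is not isolated, then the order of $u$ divides the codimension of $X^Z$.*

*In particular, if $Z$ has prime order then $u$ has order 1, 2, 3, 4 or 6.*

*Proof.* a) The group $Z$ acts freely on $X-X^Z$, which has the homology of $S^5$. So the transgression $H^5(X-X^Z;\mathbb Z)\to H^6(Z;\mathbb Z)$ is onto. The element $g$ acts on the source by $1$ or $-1$, respectively, and on the target by $u^{\pm3}$.

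b) Since $X^Z$ is connected, the normal representation of $Z$ is invariant under $g$. The group $\langle u\rangle$ permutes its complex constituents freely. ∎

We call an equivariant vector bundle a *product* if it is isomorphic to the product of its base with a representation. This holds if it has an invariant flat metric connection with trivial holonomy: take the space of parallel sections.

**Lemma 2.** *a) Let $\Sigma$ be the fixed point set of a rotation. Its normal bundle is a product for the stabilizer of $\Sigma$. This defines a representation $\rho_\Sigma$ of the stabilizer in* O(2).

*b) Let $A$ be a normal elementary abelian 2-subgroup. Suppose that $A$ is a rotation four-group, or that $A$ has exactly five nontrivial weights, all distinct and permuted transitively by $G$. Then the normal bundle of $X^A$ is a product. This defines a monomial representation $\rho_A$ of $G$.*

*Proof.* a) Let $Y$ be the complement of an open invariant tubular neighbourhood of $\Sigma$. By Alexander duality $H^1(Y;\mathbb Z)\cong\mathbb Z$, with a generator taking the value one on a meridian. By averaging over the rotations of the circle bundle $\partial Y$, we can represent this generator by a closed form whose restriction to $\partial Y$ is a connection form. Now average over the stabilizer, with the signs by which it acts on $H^1(Y)$. Integration gives a map $Y\to S^1$ which is equivariant for a homomorphism to O(2) and which trivializes $\partial Y$.

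b) The normal bundle is a sum of real line bundles permuted by $G$, and it suffices to show that these are trivial. In the first case $H^1(X^A;\mathbb Z_2)=0$. In the second case $X^A$ is a circle, the five line bundles are isomorphic, and their sum is orientable. ∎

The next two lemmas play the role of [MeZ, Lemmas 2 and 3].

**Lemma 3.** *Suppose that $G$ leaves invariant a smooth 2-sphere $S\subset X$ whose pointwise stabilizer $K$ is nontrivial. Then $G$ embeds in* SO(7).

*Proof.* Regard $Q=G/K$ as a subgroup of O(3). Let $\nu$ be the normal bundle of $S$; it has a unique spin structure. Let $G'$ be the subgroup preserving the orientation of $S$, or equivalently of $\nu$. It acts on the two rank three bundles $\Lambda^\pm\nu$, and the other elements of $G$ exchange them. Let $K_\pm\subset\mathrm{SO}(3)$ be the images of $K$ on their fibres.

*Claim: if $K_+\neq1$, then $\Lambda^+\nu$ has a $G'$-invariant flat metric connection.* By symmetry the same then holds for the other sign.

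If $K_+$ is not cyclic, its centralizer in SO(3) is finite, so every invariant metric connection is flat. If $K_+$ is cyclic, then $\Lambda^+\nu$ splits into the axis of $K_+$ and a plane bundle. It suffices to show that the latter has Euler number zero, since a flat connection on a plane bundle can be averaged.

Choose $k\in K$ of prime power order with nontrivial image in $K_+$. Write $\nu=L_1\oplus L_2$, where the $L_j$ are complex line bundles of degrees $a,b$ on which $k$ acts by $e^{i\alpha},e^{i\beta}$. The plane bundle is $L_1\otimes L_2$. Thus $e^{i(\alpha+\beta)}\ne1$, and we must show $a+b=0$.

Suppose a power of $k$ is a rotation, with fixed point set $\Sigma\supset S$. The $L_j$ are then the normal bundle of $S$ in $\Sigma$ and the restriction of the normal bundle of $\Sigma$. Since $H^2(\Sigma;\mathbb Q)=0$, we get $a=b=0$.

Otherwise every nontrivial power of $k$ has fixed point set $S$, and $e^{i\alpha},e^{i\beta}$ have the same prime power order $m>2$. The $G$-signature of $k$ vanishes because $H^3(X)=0$. By the $G$-signature theorem [AS, section 6], it is a nonzero multiple of
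$$\coth\frac{c_1(L_1)+i\alpha}2\,\coth\frac{c_1(L_2)+i\beta}2\,[S].$$
This gives
$$a\sin\beta+b\sin\alpha=0.$$
The quotient $\sin\alpha/\sin\beta$ is a cyclotomic unit. So either $a=b=0$, or the quotient is rational and equals $\pm1$. If it is $1$, then $a+b=0$. If it is $-1$, then $e^{i(\alpha+\beta)}\ne1$ forces $\beta=\alpha+\pi$ and $8\mid m$. The same formula for $k^2$ then gives $a+b=0$. This proves the Claim.

*Case 1: $K_+\ne1$ and $K_-\neq1$.* The bundle $\Lambda^2\nu$ has a $G$-invariant flat connection; if $G\ne G'$, transport the one on $\Lambda^+\nu$ to $\Lambda^-\nu$. Since $\mathfrak{so}(4)=\mathfrak{so}(3)\oplus\mathfrak{so}(3)$, it comes from an invariant flat connection on $\nu$. So $\nu$ is a product, and $G$ embeds in $\mathrm S(\mathrm O(3)\times\mathrm O(4))$.

*Case 2: $K_+=1$ and $K_-\ne1$, or conversely.* Here $G=G'$ and $Q\subset\mathrm{SO}(3)$. A double cover $\tilde G$ acts on the spinor bundles $\Delta^\pm$ of $\nu$. By the Claim, $\Delta^-$ is a product, given by some $\psi:\tilde G\to\mathrm{SU}(2)$. On $\Delta^+$ the group $\tilde G$ acts through a double cover $\tilde Q$ of $Q$. It suffices to find $\phi:\tilde Q\to\mathrm{SU}(2)$ with $\phi(-1)=-1$. Then $(\phi,\psi)$ descends to a homomorphism $G\to\mathrm{SO}(4)$ which is faithful on $K$.

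We first show that no involution $h\neq-1$ of $\tilde Q$ is conjugate to $-h$. Such an $h$ would rotate $S$ by $\pi$, and would act by $+1$ on the fibre of $\Delta^+$ at one pole and by $-1$ at the other. Let $t$ generate $H^2(\langle h\rangle;\mathbb Z)$. The restrictions of an equivariant class $c$ to the two poles differ by $t\int_Sc$. For $c_2(\Delta^+)$ they are $0$ and $t^2$, so $\int_Sc_2(\Delta^+)=t$. This class stays nonzero for a cyclic group $C\subset\tilde G$ mapping onto $\langle h\rangle$.

On the other hand, the equivariant Euler class $e(\nu)=\pm(c_2(\Delta^+)-c_2(\Delta^-))$ is the restriction of a class in $H^4_C(X;\mathbb Z)=H^4(C;\mathbb Z)$. The class $c_2(\Delta^-)$ also comes from $H^4(C;\mathbb Z)$. Both therefore integrate to zero, a contradiction.

If $-1\notin[\tilde Q,\tilde Q]$, take $\phi=\lambda\oplus\bar\lambda$ for a linear character with $\lambda(-1)=-1$. Otherwise $\tilde Q$ is a binary polyhedral group, so $\phi$ again exists. Indeed, for $Q=\mathbb A_4,\mathbb S_4,\mathbb A_5$ the only other possibility is $\mathrm{GL}_2(3)$, which contains an involution conjugate to its negative. For dihedral $Q$, every element outside the abelian preimage of the cyclic subgroup of index two is conjugate to its negative. All these elements therefore have square $-1$, and $\tilde Q$ is binary dihedral.

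*Case 3: $K_+=K_-=1$, so $K=\{\pm1\}$.* If $Q$ does not contain the antipodal map, it embeds in SO(3). Every double cover of such a group has a complex representation of degree at most two with $-1\mapsto-1$. So $G$ embeds in $\mathrm{SO}(3)\times\mathrm U(2)$.

Now let $Q$ contain the antipodal map, and put $Q'=G'/K$. This group acts on $\Lambda^\pm\nu$, and double covers $\tilde Q_\pm$ of it act on $\Delta^\pm$. An element of $G$ over the antipodal map gives a $Q'$-equivariant isomorphism $\Lambda^+\nu\to\Lambda^-\nu$, so these two extensions are equivalent. The diagonal action on $\Delta^+\otimes\Delta^-$ lifts $Q'$ to $\nu$, and hence $G'\cong Q'\times K$. Inducing the sign character of $K$ from $G'$ embeds $G$ in $\mathrm O(3)\times\mathrm O(2)$. ∎

**Lemma 4.** *Let $A$ be a noncyclic normal elementary abelian $p$-subgroup with $d(A)\le1$, and with $d(B)\le3$ for all $B$ of index $p$. Then $G$ embeds in* SO(7). *If $d(A)=0$, no nontrivial element fixes all the $X^B$ pointwise.*

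*Proof.* For $B\in\mathcal B(A)$, the normalizer $N_G(B)$ acts linearly on the sphere $X^B$. If $d(A)=0$, let $U_B$ be the corresponding representation. If $d(A)=1$, write this representation as $\varepsilon\oplus U_B$, where $\varepsilon$ is the sign of the action of $G$ on $X^A=\{x,y\}$. Induce the $U_B$ to $G$, one for each orbit in $\mathcal B(A)$, and add $\varepsilon$ if $d(A)=1$. By Borel's formula the sum $\rho$ has degree seven.

If $d(A)=1$, the kernel of $\rho$ fixes $x$. On the stabilizer of $x$, the representation $\rho$ is $\mathbb R\oplus\bigoplus T_xX^B=\mathbb R\oplus T_xX$. So $\rho$ is faithful.

Let $d(A)=0$, and suppose $z$ has prime order and fixes every $X^B$ pointwise. The pointwise stabilizer of these spheres is normal and meets $A$ trivially, so $z$ centralizes $A$. If $z$ is an involution, all seven weights of $A\times\langle z\rangle$ are trivial on $z$, which is absurd. So $z$ has odd order. If $\dim X^z\le2$, then $A$ acts linearly on $X^z$ and $\sum m(B)\le3$, a contradiction.

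Hence $\Sigma=X^z$ has dimension four, and $\rho_\Sigma$ restricts on $A$ to twice a sign character $\eta$. Let $\alpha$ be a weight, with kernel $B$. Since $X^B\subset\Sigma$, the character $\eta|_B$ is nontrivial, and it occurs at least twice in the tangent space at a point of $X^B$. As this holds for every $\alpha$, the character $\eta$ is nontrivial and is not a weight, while each $\eta\alpha$ is a weight of multiplicity at least two. So there is an even number of distinct weights, each of multiplicity two or three. Such multiplicities cannot add up to seven. Thus $z$ does not exist, and $\rho$ is faithful.

Finally suppose $\rho(z)=-I$. Then $z$ is a central involution acting freely on $X^B$ for every $B$ of index $p$. All orbits of $A$ on $X^z$ then have length divisible by $p^2$, contradicting $\chi(X^z)=2$. ∎

Next we treat simple groups, along the lines of [GZ]. For subgroups and character degrees we refer to [C] and [GLS].

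**Lemma 5.** *A nonabelian simple subgroup $L$ of $G$ is one of the ten groups in Corollary 2. The group $N_G(L)/C_G(L)$ is contained in, respectively,*
$$\mathbb S_5,\ \mathbb S_6,\ \mathbb S_7,\ \mathbb S_8,\ \mathrm{PGL}_2(7),\ \mathrm{P\Gamma L}_2(8),\ \mathrm{PSL}_2(13),\ G_2(2),\ W(E_6),\ \mathrm{Sp}_6(2).$$
*These groups have faithful real representations of degrees* 4, 5, 6, 7, 6, 7, 7, 7, 6, 7.

*Proof.* We use Lemma 1, (2.2), and the following consequence of Borel's formula.

(B) *If $A\neq1$ is an elementary abelian $p$-subgroup, then $N_G(A)$ has an orbit on the subgroups of index $p$ of length at most 3 for odd $p$, and at most 7 for $p=2$.*

In particular $G$ has no subgroup $\mathbb F_q^2\rtimes\mathrm{SL}_2(q)$ with $q$ an odd prime or $q=2^a\ge4$. This excludes $\mathrm{SL}_3(q)$ and $\mathrm{PSL}_3(q)$ for these $q$. It also excludes $\mathbb A_n$ for $n\ge9$.

*Sporadic groups.* Every sporadic group other than $J_2$ has a subgroup of prime order on which its normalizer induces a group of order 5 or at least 8. Use the prime 17 for $J_3$ and $He$, 29 for $Ru$, 19 for $Th$, and 11 for the others. This contradicts Lemma 1. The group $J_2$ contains $2^{1+4}_-$, whose least faithful real degree is eight.

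*Lie type in odd characteristic $p$.* By (2.1) a Sylow $p$-subgroup embeds in SO(6). So it has rank at most three, and is abelian if $p\ge5$. By [GLS, Table 3.3.1] this leaves $\mathrm{PSL}_2(p^a)$ with $a\le3$, together with $\mathrm{PSU}_3(3)$, $\mathrm{PSp}_4(3)\cong\mathrm{PSU}_4(2)$ and the excluded group $\mathrm{PSL}_3(3)$.

For $a=1$, Lemma 1 gives $p=5,7,13$. For $a=3$ and $a=2$, the orbits in (B) have lengths $p^2+p+1$ and $(p+1)/2$. This leaves $\mathrm{PSL}_2(9)\cong\mathbb A_6$ and $\mathrm{PSL}_2(25)$. In the latter case $\mathcal B(A)$ has three members and each $X^B$ is a 2-sphere rotated by $A/B$. But $N_G(B)$ induces an automorphism of order four on $A/B$, which is impossible in O(3).

*Characteristic two, twisted Lie rank one.* These are the groups $\mathrm{PSL}_2(q)$, $\mathrm{Sz}(q)$ and $\mathrm{PSU}_3(q)$. The centre $A$ of a Sylow 2-subgroup $P$ has order $q$, and its nontrivial characters are all conjugate. So they are all weights, and $q\le8$. For $\mathrm{Sz}(8)$ and $\mathrm{PSU}_3(8)$, each irreducible character of $P$ over one of them has degree at least two. For $\mathrm{PSU}_3(4)$ it has degree four. This contradicts (2.2), and only $\mathrm{PSL}_2(4)$ and $\mathrm{PSL}_2(8)$ remain.

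*Characteristic two, higher rank.* For $q\ge4$ such a group contains $\mathrm{SL}_3(q)$, $\mathrm{PSL}_3(q)$, $\mathrm{SL}_2(q^2)$ or ${}^2F_4(2)'\supset\mathrm{PSL}_3(3)$, all of which are excluded. For $q=2$, the remaining groups not in our list are excluded by the following subgroups:

- $\mathrm{PSL}_n(2)\supset(\mathbb Z_2)^4\rtimes\mathbb Z_{15}$ and $\mathrm{PSU}_n(2)\supset\mathrm{PSL}_2(11)$, for $n\ge5$;
- $\Omega_8^-(2)\supset\mathrm{PSL}_2(16)$ and ${}^3D_4(2)\supset2^{1+8}_+$;
- all the others contain $\Omega^+_8(2)$ or $\mathrm{Sp}_8(2)$, and hence $\mathbb A_9$.

Finally, Lemma 1 excludes the outer automorphism of $\mathrm{PSL}_2(13)$. An automorphism of $\mathbb A_6$ outside $\mathbb S_6$ would make the four subgroups of order three in $(\mathbb Z_3)^2$ conjugate, contradicting (B). ∎

**Lemma 6.** *a) Let $L$ be a nonabelian simple subgroup. Either $L$ is $\mathbb A_5$ or $\mathbb A_6$ and its involutions are rotations, or $C_G(L)$ is solvable and contains no rotation.*

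*b) Let $L$ be $\mathbb A_5$ or $\mathbb A_6$, with involutions acting as rotations, and let $U$ be a rotation four-group commuting with $L$. Then $L\cong\mathbb A_5$, and the triple of a four-group in $L$ is disjoint from that of $U$. Moreover, no nontrivial element of odd order commutes with $L\times U$.*

*Proof.* a) If $L=\mathrm{PSL}_2(8)$, its Sylow 2-subgroup $A$ has seven distinct weights, permuted transitively. An involution in $C_G(L)$ would have $w=0$ or $7$. An element of odd order in $C_G(L)$ fixes each $X^B\cong S^0$ pointwise, so it is trivial by Lemma 4 applied to $N_G(A)$. Hence $C_G(L)=1$.

Otherwise, unless the first alternative holds, $L$ contains one of the following groups $H$: $\mathbb Z_7\rtimes\mathbb Z_3$, $\mathbb Z_{13}\rtimes\mathbb Z_3$, $3^{1+2}$, or $\mathbb A_4$ with $w=4$ on its involutions. In each case the normal Sylow subgroup $P$ of $H$ has exactly two fixed points. The group $H$ fixes them, and its centralizer in SO(6) is a circle acting freely on $S^5$. So a subgroup of index at most two in $C_G(L)$ is trivial or isolated cyclic.

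A rotation in $C_G(L)$ would therefore be an involution exchanging the two points. If $P$ has odd order, this contradicts (2.1). If $H=\mathbb A_4$, the six weights nontrivial on $P$ form two orbits of length three. An involution commuting with $H$ then cannot have $w=2$.

b) Let $H\cong\mathbb A_4$ be a subgroup of $L$, with four-group $U'$. By (2.3), $U$ is trivial on the triple of $U'$. So $U'\times U$ has two fixed points, with six distinct tangent characters at each. An element of odd order commuting with $U'\times U$ acts trivially there, and hence is trivial.

Likewise, an element of order three in $H$ acts trivially on the three lines belonging to the triple of $U$, so it is a rotation. In $\mathbb A_6$ every element of order three lies in such an $H$. Borel's formula for $(\mathbb Z_3)^2$ would then read $7-d=4(5-d)$, which is impossible. ∎

## 3. Proof of the Theorem

Subgroups of SO(7) act on $S^6$. Conversely, let $G\neq1$ act on $X$. **We assume that neither Lemma 3 nor Lemma 4 applies to $G$.** In particular, no normal $p$-subgroup has $d=3$. Let $E$ be the product of the nonabelian minimal normal subgroups of $G$.

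**3.1** *The abelian minimal normal subgroups.*

A minimal normal subgroup of prime order is isolated or generated by a rotation. Let $A$ be a noncyclic abelian minimal normal $p$-subgroup. Each $G$-orbit in $\mathcal B(A)$ has trivial intersection. So it has at least two members, and at least three if $p=2$. Borel's formula then gives $m(B)\le2$.

Our assumption excludes $d(A)=0,1,3$. Hence $p=2$, and $d(A)$ is $2$ or $4$. If $d(A)=2$, there are five distinct nontrivial weights, permuted transitively. The action on the circle $X^A$, together with $\rho_A$ from Lemma 2, embeds $G$ in $\mathrm S(\mathrm O(2)\times\mathrm O(5))$.

We may therefore assume that every such $A$ is a rotation four-group, whose involutions are permuted transitively by $G$.

**3.2** *A representation $\rho$ detecting the abelian minimal normal subgroups.*

Let $O$ be the product of the minimal normal subgroups generated by rotations of odd order. At a common fixed point, two commuting rotations of odd order have equal or orthogonal normal planes. If the planes are equal, so are the fixed point sets, since these are connected and totally geodesic. Two distinct factors of $O$ of the same order would thus generate a normal subgroup with $d=3$. Hence $O$ is cyclic.

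Let $\Sigma_1,\dots,\Sigma_s$ be the distinct fixed point sets of the factors of $O$, so $0\le s\le3$. Put $\rho_O=\bigoplus\rho_{\Sigma_i}$, and let $K$ be its kernel. Then $K\cap O=1$, so $K$ centralizes $O$. A subgroup of prime order in $K$ has a common fixed point with $O$, where it acts trivially on a subspace of dimension $2s$. Consequently:

**(3.1)** *If $s\ge1$, then $K$ contains no isolated element. If $s=2$, all involutions in $K$ are rotations. If $s=3$, then $K=1$.*

Let $T$ be the product of the minimal normal 2-subgroups of $G$ contained in $K$. Let $\Omega\subset T$ be generated by those of order two. Every involution of $\Omega$ is central, so it has $w=2$ or $6$. Thus $w/2 \bmod 2$ is a quadratic form on $\Omega$ without nontrivial zeros, and $|\Omega|\le4$. If $|\Omega|=4$, the values of $w$ are $(2,2,2)$ or $(2,6,6)$.

Suppose $T$ contains two minimal normal four-groups. Their triples are $G$-orbits, and are distinct because the weights generate the dual group. Their product then satisfies the hypothesis of Lemma 4. By (2.3), so does the product of a minimal normal four-group $V$ with $\Omega$, if $|\Omega|=4$. Hence only the following cases remain, and in each we define a representation $\rho_T$ of $G$.

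| $T$ | $\rho_T$ | degree |
|---|---|---|
| trivial, or isolated of order two | $0$ | 0 |
| generated by a rotation fixing $\Sigma$ | $\rho_\Sigma$ | 2 |
| $\Omega$ of type $(2,6,6)$ | the signs of the actions on the fixed point sets of the two isolated involutions | 2 |
| $\Omega$ of type $(2,2,2)$ | $\rho_\Omega$ | 3 |
| $V$, or $V\times\Omega$ with $\Omega$ isolated | $\rho_V$ | 3 |
| $V\times\Omega$ with $\Omega$ generated by a rotation fixing $\Sigma$ | $\rho_V\oplus\rho_\Sigma$ | 5 |

Outside the first row, $\rho_T$ is nontrivial on each minimal normal subgroup in $T$. In the third row this holds because $d(\Omega)=0$, so each isolated involution exchanges the fixed points of the other. In the fifth row, $V$ fixes the two fixed points of an isolated central involution, which therefore acts as $-1$ in $\rho_V$.

Put $\rho=\rho_O\oplus\rho_T$, and let $\delta$ be its degree. Then $\delta\le7$ by (3.1), and $\rho$ has solvable image.

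*If $\delta>0$, then $\rho$ is nontrivial on every abelian minimal normal subgroup $N$.* By (3.1), the only case left to check is an isolated $N\subset K$ of odd order. In that case $s=0$ and $\rho_T\neq0$. By (2.1), every involution of $T$ fixes the two points of $X^N$. This excludes the third row. In the other rows $\rho_T$ is realized on normal spaces at these points, where $N$ fixes no nonzero vector.

If $\delta>0$ and $E=1$, it follows that $\rho$ is faithful, and we are done if $\delta\le6$. If $\delta=7$, then $s\ge1$ and $\rho_T$ has a summand of degree three. Multiply this summand by its determinant. The result is still faithful, since $T$ contains no isolated element, and its image does not contain $-I$.

**3.3** *Suppose that $\delta>0$ and $E\ne1$.*

Some rotation commutes with $E$. By Lemma 6a, each simple factor of $E$ is $\mathbb A_5$ or $\mathbb A_6$, with involutions acting as rotations. An involution which is constant on each of two disjoint triples cannot have $w=2$. Together with (2.3) and Lemma 6b, this shows that $E$ is simple and that the last row of the table does not occur.

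It suffices to find a faithful real representation of $G/C_G(E)$ of degree at most $7-\delta$. Its sum with $\rho$ is then faithful. The image of the sum avoids $-I$, because $G/C_G(E)$ has trivial centre.

If $\delta=2$, Lemma 5 provides this representation. If $T$ contains a rotation four-group, Lemma 6b gives $s=0$ and $E\cong\mathbb A_5$. Then $\delta=3$, and we use $\mathbb S_5\subset\mathrm O(4)$.

In the remaining case $\delta\ge4$ and $O\times T$ is cyclic. By (2.1), a subgroup of $E$ of odd prime power order has a common fixed point with $O\times T$. Since $E\subset\ker\rho$, it acts trivially there on a subspace of dimension $\delta$. So $\delta=4$, and the subgroup is cyclic with fixed point set of codimension two. Hence $E\cong\mathbb A_5$, and by Lemma 1b for its elements of order five, $G$ induces no outer automorphism. We use $\mathbb A_5\subset\mathrm{SO}(3)$.

**3.4** *Suppose that $G$ has no abelian minimal normal subgroup.*

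Then $G\subset\mathrm{Aut}(E)$. If $E$ is simple, Lemma 5 finishes the proof. Otherwise Lemma 6 gives $E=L_1\times L_2$ with $L_i\cong\mathbb A_5$.

Suppose that $N_G(L_i)$ induces an outer automorphism of $L_i$ for both $i$. By Lemma 1, a Sylow 5-subgroup $P_i$ of $L_i$ then has a fixed point set of codimension four. At a fixed point of $P_1P_2$, split the tangent space into three invariant planes. Each $P_i$ moves two of them, so some plane is moved by both. Conjugating by an involution of $L_1$ which inverts $P_1$ shows that a second plane is moved by both. So $X^{P_1}=X^{P_2}$ is a 2-sphere. It is invariant under both $L_i$, which act trivially on it since they are simple. Thus $X^E$ is a 2-sphere and Lemma 3 applies, contrary to our assumption.

Hence $G$ is contained in $\mathbb S_5\times\mathbb A_5\subset\mathrm O(4)\times\mathrm{SO}(3)$ or in $\mathbb A_5\wr\mathbb Z_2\subset\mathrm O(6)$.

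In the two remaining cases, $\delta=0$ and $G$ has abelian minimal normal subgroups. They are all isolated, and at most one has order two. By (2.1) they have the same fixed points $x,y$. Let $G_0$ be the stabilizer of $x$, regarded as a subgroup of SO(6) through its action on $M=T_xX$. We may assume that $G_0$ has index two. Since each $g\notin G_0$ has a fixed point different from $x$ and $y$, we obtain the following, as in [MeZ] and [CKS].

**(3.2)** *If $g\notin G_0$, no nontrivial power of $g$ lies in an isolated subgroup of $G_0$.*

**3.5** *Suppose, in this situation, that $E\neq1$.*

We have $E\subset G_0$. Put $C=C_G(E)$ and $C_0=C\cap G_0$. We claim that $C_0$ is an isolated cyclic group.

Every nontrivial irreducible complex representation of $E$ has degree at least three. So if $M^E=0$, the centralizer of $E$ in SO(6) is $\{\pm I\}$ or a circle of complex scalars, and the claim follows. If $M^E\neq0$, its orthogonal complement is absolutely irreducible. Then $D=C_0\cap\mathrm{SO}(M^E)$ has index at most two in $C_0$. The elements of prime order in $D$ are exactly the rotations in $C_0$. They generate a normal subgroup of $G$ which centralizes $E$ and contains no isolated element, so it is trivial. Thus $D=1$ and $C_0=\{\pm I\}$.

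*Let $|C_0|>2$.* Then $M=\mathbb C^3$ with $C_0$ acting by scalars, and $E$ is $\mathbb A_5$ or $\mathrm{PSL}_2(7)$. Each element of $G_0$ centralizes or inverts $C_0$. By Lemma 1a, $G_0$ centralizes $C_0$ and all other elements invert it. Hence $G_0\subset\mathrm U(3)$. Since outer automorphisms of $E$ change its character of degree three, $G_0=E\times C_0$.

If $E=\mathbb A_5$, an element of order five has a connected fixed point set. Its tangent representation is not invariant under squaring, so $G$ induces no outer automorphism of $E$. Then $G=E\times C$, and $C$ is dihedral by (3.2). So $G\subset\mathrm{SO}(3)\times\mathrm O(2)$.

If $E=\mathrm{PSL}_2(7)$, Lemma 1a shows that no element outside $G_0$ centralizes the isolated subgroup $\mathbb Z_7$. So $G/C_0=\mathrm{PGL}_2(7)$. By (3.2) an outer involution lifts to an involution, and $G=C_0\rtimes\mathrm{PGL}_2(7)$. The representation of $E$ on $\mathbb C^3$ extends to $\mathrm{PGL}_2(7)$ with the outer elements acting antilinearly. This embeds $G$ in O(6).

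*Let $|C_0|=2$.* If $C\ne C_0$, then $C$ is a four-group by (3.2). Its two involutions outside $C_0$ are not central, so they are conjugate. Then $d(C)=0$ and the weights of $C$ have multiplicities $1,3,3$, so Lemma 4 would apply. Hence $C=C_0$.

By Lemmas 5 and 6, the subgroup $E$ of SO(6) is $\mathbb A_5$, $\mathbb A_6$, $\mathbb A_7$, $\mathrm{PSL}_2(7)$, $\mathrm{PSU}_4(2)$ or $\mathbb A_5\times\mathbb A_5$. In the last case the elements of order five in each factor are rotations, so no outer automorphism of a factor is induced. Since $E\times C_0\subset G_0\neq G$, we conclude that $G_0=E\times C_0$ and that $G/C_0$ is one of
$$\mathbb S_5,\quad\mathbb S_6,\quad\mathbb S_7,\quad\mathrm{PGL}_2(7),\quad W(E_6),\quad\mathbb A_5\wr\mathbb Z_2.$$
Each has an involution outside $E$, which lifts to an involution by (3.2). So $G\cong\mathbb Z_2\times G/C_0$. The listed groups are subgroups of O(6) with trivial centre, hence $G$ embeds in O(6).

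**3.6** *Suppose finally that $E=1$.*

Now every nontrivial normal subgroup of $G$ contains an isolated element.

Let $A\subset G_0$ be a noncyclic elementary abelian normal subgroup of $G$. Then $d(A)=1$. As Lemma 4 does not apply, some $B$ has $m(B)\ge3$. This $B$ is unique, since multiplicities $3,3$ would give an involution with $w=3$. So $B$ is a nontrivial normal subgroup without isolated elements, a contradiction.

Let $Z$ be maximal among the abelian normal subgroups of $G$ contained in $G_0$. By the preceding paragraph, $Z$ is an isolated cyclic group.

*Let $|Z|=2$.* Then $Z=\{\pm I\}$ contains every characteristic abelian subgroup of $G_0$. So the Fitting subgroup of $G_0$ is a 2-group. By P. Hall's theorem on $p$-groups whose characteristic abelian subgroups are cyclic [G, Theorem 5.4.9], it is $Z$ or extraspecial. The faithful real irreducible representations of an extraspecial 2-group have degree divisible by four, except for the dihedral group of order eight. That group has a characteristic subgroup $\mathbb Z_4$. So the Fitting subgroup is $Z$.

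A component of $G_0$ cannot be simple, since $E=1$, so it would contain $-I$. It would lift to a quasisimple subgroup of $\mathrm{Spin}(6)=\mathrm{SU}(4)$ containing $iI$, which is irreducible by a determinant argument. But the irreducible quasisimple groups of degree four have centre of order at most two ([Bl], [F]). Thus $Z$ is the generalized Fitting subgroup of $G_0$. Hence $G_0=Z$ and $|G|=4$.

*Let $|Z|>2$.* By Lemma 1a, $C=C_G(Z)$ lies in $G_0$, and some $g\notin G_0$ inverts $Z$. Moreover $G_0/C$ is a 3-group which permutes the constituents of $M\otimes\mathbb C$ as a $Z$-module freely. So $|G_0/C|\le3$.

If $C=Z$, then $g^2=1$ by (3.2), and $\langle Z,g\rangle$ is a dihedral subgroup of index at most three. Induce a faithful real representation of degree two from it. The result is faithful on $Z$, which contains all minimal normal subgroups. So $G$ embeds in O(6).

If $C\ne Z$, then $C$ is nonabelian with centre $Z$, and it preserves a complex structure on $M$. If this complex representation were reducible, $[C,C]$ would be a nontrivial normal subgroup fixing a plane, which is impossible. So it is irreducible and $Z$ acts by scalars. Then $G_0=C$, and we have a faithful irreducible representation $W:G_0\to\mathrm U(3)$. Since $Z$ again contains all minimal normal subgroups, it suffices to construct a representation of $G$ on $\mathbb C^3$ which agrees with $W$ on $Z$. The elements outside $G_0$ will act antiunitarily. We do this in three steps.

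*Step 1: a projective representation.* The generalized Fitting subgroup of $G_0$ is larger than $Z$. So it contains a nonabelian subgroup $L$, normal in $G$, which is a $p$-group or a product of components. By Clifford's theorem $W|_L$ is irreducible. Hall's theorem and the list of linear groups of degree three [Bl] leave two possibilities: $L$ is a central product of $3^{1+2}$ with a cyclic 3-group, or $L=3.\mathbb A_6$.

The representations $l\mapsto W(l)$ and $l\mapsto\overline{W(glg^{-1})}$ of $L$ have the same central character. In the first case this makes them equivalent. In the second case, two characters of degree three have this central character, and they differ on the elements of order five. These elements have eigenvalues $1,\zeta,\bar\zeta$, so their fixed point sets are connected and their tangent representations at $x$ and $y$ agree. So the two representations are again equivalent.

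By Schur's lemma, conjugation by any $k\in G$ on $W(L)$ is induced by a map which is unique up to scalars. This map is unitary for $k\in G_0$ and antiunitary otherwise. We obtain a homomorphism $G\to\mathrm{PU}(3)\rtimes\mathbb Z_2$ which is induced by $W$ on $G_0$.

*Step 2: lifting it.* The obstruction to lifting to $\mathrm U(3)\rtimes\mathbb Z_2$ lies in $H^2(G;\mathrm U(1))$, with twisted coefficients. It is killed by three, since we may choose representatives in $\mathrm{SU}(3)\rtimes\mathbb Z_2$. It is killed by two, since it vanishes on $G_0$. So a lift $W_1$ exists, and $W=\mu\otimes W_1$ on $G_0$ for a linear character $\mu$.

*Step 3: correcting the scalars.* A character of $G_0$ which is trivial on $k^2$ for all $k\notin G_0$ extends to a homomorphism $G\to\mathrm U(1)\rtimes\mathbb Z_2$, sending $g$ to complex conjugation. We need such a character which agrees with $\mu$ on $Z$.

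Write $\mu=\mu_2\mu'$, with $\mu_2$ of 2-power order and $\mu'$ of odd order. Let $\mu''$ be the square root of odd order of $\mu'\cdot\overline{\mu'^{\,g}}$. It agrees with $\mu'$ on $Z$ and is inverted by every $k\notin G_0$, so $\mu''(k^2)=1$.

It remains to show that $c=\mu_2(k^2)$ equals $1$. We may assume that $k$ has 2-power order, so $c=\mu(k^2)$. The square of an antiunitary map of $\mathbb C^3$ has eigenvalues $1,\xi,\bar\xi$. Thus $W(k^2)$ has eigenvalues $c,c\xi,c\bar\xi$. The mod 2 homology sphere $X^{k^2}$ contains $x$, $y$ and a fixed point of $k$, so it has positive dimension. One of these eigenvalues is therefore $1$.

If $c\neq1$, the eigenvalues are $c,1,c^2$. The involution in $\langle k^2\rangle$ is then a rotation, and its fixed point set $\Sigma$ is invariant under $k$ and $Z$. Now $\rho_\Sigma(k)^2$ is multiplication by $c\neq1$, so $\rho_\Sigma(k)\in\mathrm{SO}(2)$. Hence $\rho_\Sigma(k)$ commutes with $\rho_\Sigma(Z)\cong Z$. But $k$ inverts $Z$ and $|Z|>2$, a contradiction.

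So $\mu_2\mu''$ extends to $G$. Its tensor product with $W_1$ is a real representation of degree six which agrees with $W$ on $Z$, and it embeds $G$ in O(6).

The Theorem is proved. Corollary 2 follows from Lemma 5. For Corollary 1, note that the boundary of a compact acyclic 7-manifold is a homology 6-sphere on which the action is still faithful. ∎

## 4. Some comments on other dimensions

Guazzi and Zimmermann determined the simple groups acting on homology 5-spheres, except for $\mathrm{PSU}_3(3)$, which they conjectured not to act [GZ, Theorem 2]. The tools of section 2 confirm this. By [DH], the centre $\mathbb Z_3$ of its Sylow subgroup $3^{1+2}$ would act freely. This centre is inverted in $\mathrm{PSU}_3(3)$. By the transgression argument of Lemma 1a, an inverting element has degree $(-1)^3=-1$, which is impossible in a simple group.

We do not settle the question for arbitrary groups in dimension five or in dimensions above six, nor do we treat orientation-reversing actions. Our argument relies on the fixed points given by the Lefschetz formula, which are not available in odd dimensions or for orientation-reversing elements. In dimension eight one would need a substitute for Lemma 3 in which the 2-sphere is replaced by a mod $p$ homology 4-sphere.

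**Question.** Is every finite group with a smooth, possibly orientation-reversing action on a homology 6-sphere isomorphic to a subgroup of O(7)?
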